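\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Commutators with a common entry]{Commutators with a common entry in simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a simple algebraic group of adjoint type over an algebraically closed field of zero or good characteristic, any two elements can be written as $[x,y]$ and $[x,z]$ with the same $x$. In other words, these groups have Dennis's property $C_2$.
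\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group and $m$ a positive integer. Writing $[x,y]=xyx^{-1}y^{-1}$, we consider the multicommutator map
$$\phi_m\colon \Gamma\times\Gamma^m\to\Gamma^m,\qquad \phi_m(x,y_1,\ldots,y_m)=([x,y_1],\ldots,[x,y_m]).$$
The group $\Gamma$ has \emph{property $C_m$} if $\phi_m$ is surjective. The question of which groups have these properties was raised in 1992 by Keith Dennis \cite{Dennis}, who had met them in work with Roger Alperin on the second homology of groups. Property $C_1$ holds for semisimple groups over algebraically closed fields by a theorem of Rimhak Ree \cite{Ree}, and for non-abelian finite simple groups by the solution of Ore's conjecture \cite{LOST}. Much less is known about $C_2$. Dennis and Ulf Rehmann checked it for the alternating groups of degrees $5$ to $10$, and Linus Kramer \cite{Kramer} proved its analogue for compact semisimple Lie algebras. For simple algebraic groups, Nikolai Gordeev and Rehmann \cite{GR} answered the weaker question of when $\phi_m$ has dense image: this happens when $m$ exceeds the Coxeter number by at most one. As far as we know, the surjectivity of $\phi_2$ has remained open.

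Here we prove that every simple algebraic group of adjoint type over an algebraically closed field $K$ of good characteristic has property $C_2$ (Theorem~\ref{main}). This covers all types in characteristic zero, and $\PGL_n(K)$ in every characteristic. The statement becomes false if $C_2$ is replaced by $C_3$, and it is also false for finite simple groups (\S\ref{examples}). We do not settle the case of bad characteristic, or that of groups with non-trivial center.

Given $g$ and $h$, we must find $x$ such that $x$, $xg$ and $xh$ are conjugate. For regular elements in a group of rank $r$, this amounts to $2r$ equations. If they have a solution at which the solution set has codimension $2r$, then flatness provides solutions for all nearby pairs, so we may replace $(g,h)$ by a limit of its conjugates. Most of the paper is devoted to finding such solutions, by induction on $r$. They do not always exist, and the pairs which the induction misses are handled directly.

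Throughout, $G$ is a simply connected semisimple group of rank $r$ over $K$, and we call it simple if its root system $\Phi$ is irreducible. The characteristic $p\ge 0$ is good: $p\neq2$ unless all factors have type $A$, $p\neq 3$ if there is an exceptional factor, and $p\neq5$ if there is a factor $E_8$. This condition passes to Levi subgroups. We fix a Borel subgroup $B=TU$, with Weyl group $W$, simple roots $\alpha_i$, simple reflections $s_i$, and fundamental weights $\omega_i$. Let $V_i$ be the irreducible module of highest weight $\omega_i$, with highest weight vector $v_i$ and character $\chi_i$, and let $\pi=(\chi_1,\ldots,\chi_r)\colon G\to\A^r$. Our object of study is
\begin{equation}
X(g,h)=\{x\in G\mid \pi(x)=\pi(xg)=\pi(xh)\}.
\end{equation}

\section{Flat pairs}

In this section we set up the two reductions used later, passage to a limit and passage to a Levi subgroup.

An element of $G$ is \emph{regular} if its centralizer has dimension $r$. We use the following results of Steinberg \cite{St,SS}. The restriction $\pi|_T$ is the quotient by $W$. The regular elements form an open set which meets every coset $tU$ with $t\in T$, and each fiber of $\pi$ contains exactly one regular class. If $s\in T$ is regular, then its centralizer is $T$, the map $\pi|_T$ is \'etale at $s$, and the fiber of $\pi$ through $s$ is a single class. Finally, for any numbering of the simple roots and any representatives $\dot s_i$, the set
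\begin{equation}
\label{section}
U_{\alpha_1}\dot s_1\cdots U_{\alpha_r}\dot s_r\subset U\dot c,\qquad \dot c=\dot s_1\cdots\dot s_r,
\end{equation}
consists of regular elements and is mapped isomorphically to $\A^r$ by $\pi$.

Since $p$ is good, the quotient of the root lattice by the span of any set of roots has no $p$-torsion, and likewise for coroots \cite[I, \S4]{SS}. We also recall that if $f\colon Y'\to Y$ is a morphism of smooth varieties, $X\subset Y$ is closed, and $f(y)\in X$, then the local codimensions satisfy
\begin{equation}
\label{codim}
\codim_y(f^{-1}(X),Y')\le\codim_{f(y)}(X,Y).
\end{equation}

A \emph{solution} for $(g,h)$ is a point $x\in X(g,h)$ such that $x$, $xg$, $xh$ are regular, and therefore conjugate. We say $(g,h)$ is \emph{flat} if it has a solution at which $X(g,h)$ has codimension $2r$ in $G$. We call $g$, $h$, and $g^{-1}h$ the \emph{differences} of the pair. Flatness and the existence of a solution can be checked in each simple factor. Both are preserved by conjugation and by replacing $(g,h)$ with
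$$(h,g),\qquad (g^{-1},g^{-1}h),\qquad\text{or}\qquad (g^{-1},h^{-1}),$$
as one sees by replacing $x$ with $x$, $xg$, or $x^{-1}$. In particular, any difference may be taken as the second member of the pair.

\begin{lem}
\label{open}
If the closure of the conjugation orbit of $(g,h)$ contains a flat pair, then $(g,h)$ is flat.
\end{lem}

\begin{proof}
The triples $(x,g,h)$ with $x\in X(g,h)$ form a subscheme of $G^3$ defined by $2r$ equations. Those for which $x$ is a solution of codimension $2r$ form an open subscheme, by semicontinuity of fiber dimension. This open subscheme is a local complete intersection, so it is flat over $G^2$ by \cite[Theorem~23.1]{Mat}. Its image, the set of flat pairs, is therefore open.
\end{proof}

Part (a) of the next lemma is the classical argument of Got\^o \cite{Goto}.

\begin{lem}
\label{easy}
The pair $(g,h)$ has a solution in each of the following cases:
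\begin{enumerate}
\item[(a)] $g,h\in T$;
\item[(b)] $g\in t_1U$ and $h\in t_2U$, where $t_1,t_2\in T$, and for some $s\in T$ both $st_1$ and $st_2$ are $W$-conjugate to $s$.
\end{enumerate}
\end{lem}

\begin{proof}
For a Coxeter element $c$, the endomorphism $1-c$ of $T$ is surjective, so all elements of $\dot cT$ are conjugate. In (a), take $x=\dot c$. In (b), take a general $x\in sU$.
\end{proof}

Now let $G$ be simple with $r\geq 2$, and fix $j$. Let $P=LU_P$ be the stabilizer of $Kv_j$, let $P^-=LU_P^-$ be the opposite parabolic subgroup, and let $L'=[L,L]$. Write $V_i^0$ for the sum of those weight spaces of $V_i$ whose weights differ from $\omega_i$ by a combination of roots of $L$, and $\pr\colon V_i\to V_i^0$ for the projection. Then $V_j^0=Kv_j$, and the $V_i^0$ with $i\neq j$ are the fundamental modules of the simply connected group $L'$ \cite[II.2.11]{Jan}. Let $\varphi_j\in V_j^*$ be the weight vector with $\varphi_j(v_j)=1$, and set $\Delta(a)=\varphi_j(av_j)$. We have $\Delta(a)=1$ if and only if
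$$a\in U_P^-\,a_L\,U_P$$
for a (unique) $a_L\in L'$. We write $a^k=k^{-1}ak$, and $a^k_L$ for $(a^k)_L$. For a single element, conjugating into this form is the idea behind Gauss decomposition with prescribed semisimple part \cite{Sourour,CEG}.

\begin{prop}
\label{lift}
Suppose that $N=\{k\in G\mid \Delta(g^k)=\Delta(h^k)=1\}$ has codimension $2$ at a point $k_0$, and that $(g^{k_0}_L,h^{k_0}_L)$ is flat in $L'$. Then $(g,h)$ is flat.
\end{prop}

\begin{proof}
Choose a cocharacter $\lambda$ of the center of $L$ with $\langle\alpha_j,\lambda\rangle>0$. For $(k,z,y)\in G\times K^\times\times L'$, put
$$x=k\lambda(z)^{-1}yk^{-1},\qquad F_i(a)=z^{\langle\omega_i,\lambda\rangle}\chi_i(xa).$$
Each $F_i(a)$ extends to $G\times\A^1\times L'$, and its value at $z=0$ is the trace of $\pr\circ\, ya^k$ on $V_i^0$. Let $Z$ be defined by the $2r$ equations $F_i(1)=F_i(g)=F_i(h)$. Its intersection with $z=0$ is
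$$\{(k,y)\mid k\in N,\ y\in X(g_L^k,h_L^k)\}.$$
If $y_0$ is a solution exhibiting the flatness of $(g^{k_0}_L,h^{k_0}_L)$, this set has codimension at least $2+2(r-1)$ in $G\times L'$ at $(k_0,y_0)$. Hence every component of $Z$ through $(k_0,0,y_0)$ has codimension exactly $2r$ and is not contained in $z=0$. By (\ref{codim}), a general point of such a component gives an element $x$ at which $X(g,h)$ has codimension $2r$.

To see that $x$, $xg$, $xh$ are regular, it is enough to prove the following: if $b_0\in U_P^-\ell_0U_P$ with $\ell_0$ regular in $L$, then $\lambda(z)^{-1}b$ is regular for all $(z,b)$ with $z\ne0$ in a neighborhood of $(0,b_0)$. For $v\in U_P^-$ and $u\in U_P$, the elements $v_z=\lambda(z)^{-1}v\lambda(z)$ and $u_z=\lambda(z)u\lambda(z)^{-1}$ tend to $1$ as $z\to0$. The morphism
$$\A^1\times U_P^-\times L\times U_P\to\A^1\times G,\qquad (z,v,\ell,u)\mapsto(z,\ vu_z^{-1}\ell uv_z^{-1})$$
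restricts to an open immersion at $z=0$, so it is \'etale there. If $(z,b)$ is the image of $(z,v,\ell,u)$ and $z\neq0$, then $\lambda(z)^{-1}b$ is the conjugate of $\lambda(z)^{-1}\ell$ by $v_zu^{-1}$. The latter element is regular provided that $\ell$ is regular in $L$ and $1-\Ad(\lambda(z)\ell^{-1})$ is invertible on $\Lie U_P$. Both conditions hold near $(0,\ell_0)$.
\end{proof}

\section{Cosets of the maximal unipotent subgroup}

If $h\in B$, then $\pi(x)$ and $\pi(xh)$ are constant as $x$ ranges over a coset $sU$ with $s\in T$. The purpose of this section is to control $\pi(xg)$ on such a coset.

\begin{lem}
\label{torus}
For every $t\in T$ there are $w\in W$ and a regular $s\in T$ with $w(s)=st$.
\end{lem}

\begin{proof}
The equation $w(s)=st$ is solvable when $w$ is a Coxeter element. Among all $w$ for which it is solvable, choose one with $\dim T^w$ maximal. Let $S$ be a component of the solution set, so $S$ is a coset of $(T^w)^\circ$. If a root $\alpha$ were trivial on $S$, then $s_\alpha$ would fix $S$ and $(T^w)^\circ$ pointwise. The equation would then be solvable for $ws_\alpha$, and $\dim T^{ws_\alpha}\ge\dim T^w$. These two dimensions have different parities, contradicting maximality. Thus a general element of $S$ is regular.
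\end{proof}

We say $w\in W$ has \emph{full support} if it lies in no proper standard parabolic subgroup. The next result refines the fact that regular classes meet Bruhat cells \cite{EG}. The reduction in its proof follows Deligne and Lusztig \cite[proof of Theorem~1.6]{DL}.

\begin{prop}
\label{coset}
If $g\in BwB$ with $w$ of full support, and $s\in T$, then the morphism $sU\to\A^r$, $x\mapsto\pi(xg)$, is smooth at some point above each point of $\A^r$.
\end{prop}

\begin{proof}
We may assume $G$ simple. For $n\in N_G(T)$, define $f_n\colon U\to\A^r$ by $f_n(u)=\pi(un)$. If $g=u_1\dot wu_2$ with $u_i\in U$, then $xg$ is conjugate to $(u_2xu_1s^{-1})s\dot w$, so our morphism is isomorphic to $f_{s\dot w}$. Call $w$ \emph{good} if $f_n$ has the stated property for every representative $n$ of $w$.

Let $\sigma$ be a simple reflection, with root $\alpha$, such that $\ell(\sigma w)<\ell(w)$. Write a representative of $w$ as $n=\dot\sigma m$. Suppose $n'=u_1mu_2\dot\sigma u_3$ lies in $N_G(T)$, with $u_i\in U$. Then $un'$ is conjugate to $\dot\sigma u_3uu_1mu_2\in UnU$. The Bruhat normal form of this element gives a morphism $\psi\colon U\to U$ with $f_{n'}=f_n\circ\psi$, so the property passes from $f_{n'}$ to $f_n$. We can always take $n'=m\dot\sigma$, which represents $\sigma w\sigma$. If $\ell(\sigma w\sigma)=\ell(w)-2$, then $mx_\alpha(1)\dot\sigma\in B\sigma wB$, so we can also take $n'$ representing $\sigma w$, which has the same support as $w$. The case $\ell(w\sigma)<\ell(w)$ is symmetric.

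If $\sigma w\sigma\neq w$ has the same length as $w$, then one of these two cases occurs, and the support is unchanged. By \cite[Theorem~3.2.9]{GP}, every element can be brought to minimal length in its class by conjugations by simple reflections which do not increase the length. By induction on $\ell(w)$, we may therefore assume that $w$ has full support and minimal length in its class. Then no conjugate of $w$ lies in a proper standard parabolic subgroup \cite[Proposition~3.1.12]{GP}, so $1-w$ is an isogeny of $T$. In type $A$, such a $w$ is a Coxeter element, and it is good by (\ref{section}).

In the other types, write $w$ as a product of reflections in linearly independent roots $\beta_1,\ldots,\beta_r$ \cite{Carter}. The formula
$$(1-w)\mu=\sum_i\langle s_{\beta_{i+1}}\cdots s_{\beta_r}\mu,\beta_i^\vee\rangle\beta_i$$
shows that $|\det(1-w)|$ is the product of the indices of $\sum\Z\beta_i$ in $X^*(T)$ and of $\sum\Z\beta_i^\vee$ in $X_*(T)$. Both are prime to $p$, so $1-w$ is separable. It follows that
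$$T\times U\times U\to BwB,\qquad (t,u',u)\mapsto(tu')\,un\,(tu')^{-1}$$
is smooth and surjective. It therefore suffices to find a smooth point of $\pi|_{BwB}$ above each $a\in\A^r$. The closure $Y$ of $BwB$ contains a representative $\dot c$ of some Coxeter element. By (\ref{section}), the morphism of smooth $Y$-schemes
$$U\times Y\to\A^r\times Y,\qquad (u,y)\mapsto(\pi(uy),y)$$
is smooth at a point above $(a,\dot c)$. The image of its smooth locus is open, so it meets $\{a\}\times BwB$.
\end{proof}

\begin{prop}
\label{unipotent}
A pair with a unipotent difference has a solution.
\end{prop}

\begin{proof}
We may assume $h\in U$. Let $g\in BwB$, and let $M$ be the standard Levi subgroup given by the support of $w$. Write $g=u_1tnu_2$, where $u_i\in U$, $t$ is central in $M$, and $n\in M'=[M,M]$ represents $w$. By Lemma~\ref{torus}, there is a regular $s\in T$ conjugate to $st$. Write $s=s's''$ with $s'$ central in $M$ and $s''\in M'$. Proposition~\ref{coset} for $M'$ gives $u\in U\cap M'$ such that $us''n$ is $M'$-conjugate to $s''$. Thus $ustn$ is conjugate to $st$, and hence to $s$. For $x=u_2^{-1}usu_1^{-1}\in sU$, the elements $x$, $xg$, $xh$ are all conjugate to $s$.
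\end{proof}

\section{A criterion for flatness}

In this section we prove that $(g,h)$ is flat if the semisimple part $h_s$ is non-central and some Borel subgroup contains $h$ but not $g$.

A \emph{vertex} is a maximal proper parabolic subgroup. The vertices of a Borel subgroup are those containing it, and a \emph{simplex} is a set of vertices of one Borel subgroup. Having fixed $(g,h)$, we call a vertex $Q$ \emph{neutral} if $h\in[Q,Q]$. If $Q$ is the stabilizer of $Kv$ with $v\in Gv_i$, this means $hv=v$. A Borel subgroup is \emph{admissible} if it contains $h$ and none of its vertices contains $g$. For $B$, the second condition says that $g\in BwB$ with $w$ of full support.

\begin{lem}
\label{base}
If $B$ is admissible and every neutral vertex contains $g$, then $(g,h)$ is flat.
\end{lem}

\begin{proof}
Let $h\in tU$, and choose $w$ and $s$ as in Lemma~\ref{torus}. By Proposition~\ref{coset}, there is $x\in sU$ with $\pi(xg)=\pi(s)$ at which the map $y\mapsto\pi(yg)$ on $sU$ is smooth. This $x$ is a solution, and we can write
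$$x=k_1sk_1^{-1},\qquad xh=k_2w(s)k_2^{-1},\qquad xg=k_3sk_3^{-1},$$
with $k_1,k_2\in U$. We work \'etale locally at $x$. Let $\theta$ be the local inverse of $\pi|_T$ at $s$, and put $\theta_a(y)=\theta(\pi(ya))$ for $a=1,g,h$. Then $X(g,h)$ is given by $\theta_1=\theta_g=\theta_h$.

Regard $\mathfrak t^*=X^*(T)\otimes K$ as the zero weight space of $\mathfrak g^*$, and identify the cotangent space at $x$ with $\mathfrak g^*$ by right translation. The map $\theta\circ\pi$ is invariant under conjugation and is the identity on $T$. Hence the pullbacks of $\xi\in\mathfrak t^*$ by $\theta_1$, $\theta_h$, $\theta_g$ are the coadjoint translates $k_1\xi$, $k_2w\xi$, $k_3\xi$. Our choice of $x$ means that
\begin{equation}
\label{smooth}
(k_3\eta)|_{\Lie U}\neq0\quad\text{for all non-zero }\eta\in\mathfrak t^*.
\end{equation}

Let $\Lambda=X^*(T)^w$, of rank $d$. Let $Y\supset X(g,h)$ be defined by the $r+d$ equations $\theta_g=\theta_1$ and $\mu(\theta_h)=\mu(\theta_1)$, where $\mu$ runs over a basis of $\Lambda$. We claim that their differentials at $x$ are independent. As $\Lambda$ is a direct summand of $X^*(T)$, a relation has the form
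$$k_3\eta-k_1\eta+k_2\xi-k_1\xi=0,\qquad \eta\in\mathfrak t^*,\quad \xi\in\Lambda\otimes K\subset\mathfrak t^*.$$
The last three terms vanish on $\Lie U$, so $\eta=0$ by (\ref{smooth}). Thus $k_1^{-1}k_2$ fixes $\xi$.

Suppose $\xi\neq0$. The roots $\alpha$ with $\langle\xi,\alpha^\vee\rangle=0$ form a Levi subsystem because $p$ is good, and a proper one because $G$ is simply connected. Choose a maximal proper Levi subgroup $M\supset T$ whose roots include them. The stabilizer of $\xi$ in $U$ lies in $M$: the root groups just mentioned fix $\xi$, while a non-trivial product of elements of the other root groups moves $\xi$ in the direction of a root of least height occurring in it. Also $\dot w\in M$, since $w$ is a product of reflections fixing $\Lambda$ pointwise. Therefore
$$k_1^{-1}hk_1=[s^{-1},k_1^{-1}k_2\dot w]\in[M,M].$$
Both parabolic subgroups with Levi factor $k_1Mk_1^{-1}$ are thus neutral, so this Levi factor contains $g$. It also contains $x$, and hence $xg$. It follows that $k_3=k_1m\dot v$ with $m\in M$ and $v\in W$. A generator of the character group of $M$ is $W$-conjugate to a fundamental weight, so it defines a non-zero $\nu\in\mathfrak t^*$ fixed by $M$. Then $k_3(v^{-1}\nu)=k_1\nu$ vanishes on $\Lie U$, contrary to (\ref{smooth}). This proves the claim, and $Y$ is smooth of codimension $r+d$ at $x$.

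For $y\in s'U$ near $x$, with $s'\in T$, we have $\theta_1(y)=s'$ and $\theta_h(y)=w^{-1}(s't)$. Every $\mu\in\Lambda$ is trivial on $t=w(s)s^{-1}$. So $Y\cap B$ is defined in $B$ by $\theta_g=\theta_1$ alone, and it is smooth over $T$ at $x$ by (\ref{smooth}). Within it, $X(g,h)\cap B$ is the inverse image of $\{s'\mid w(s')=s't\}$, which has codimension $r-d$ in $T$. By (\ref{codim}), $X(g,h)$ has codimension at least $r-d$ in $Y$ at $x$, and so codimension $2r$ in $G$.
\end{proof}

\begin{lem}
\label{induct}
Let $G$ be simple and $h_s$ non-central. Let $B$ be admissible, with set of neutral vertices $\Sigma$. Suppose that every neutral vertex $Q\notin\Sigma$ for which $\Sigma\cup\{Q\}$ is a simplex contains $g$. Then $(g,h)$ is flat.
\end{lem}

\begin{proof}
We argue by induction on $|\Sigma|$, the case $\Sigma=\emptyset$ being Lemma~\ref{base}. Let $h\in tU$, and let $I=\{i\mid\omega_i(t)=1\}$ be the set of types of the vertices in $\Sigma$. Choose a node $o$ of the Dynkin diagram with $\alpha_o(t)\ne1$, and choose $j\in I$ as far from $o$ as possible. We will apply Proposition~\ref{lift} at $j$. The hypotheses are unaffected by conjugating the pair by $B$, so we may assume $g\in\dot wU$.

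The set $N$ is the inverse image, under the flat map $G\to G/P\times G/P^-$, of the intersection of the two loci
$$\varphi((g-1)v)=0,\qquad\varphi((h-1)v)=0\qquad(v\in Gv_j,\ \varphi\in G\varphi_j).$$
The rank of $h-1$ on $V_j$ is at least $2$. Otherwise $h$, having determinant $1$, would act unipotently, and $h_s$ would be central. The Picard groups of $G/P$ and $G/P^-$ are generated by their hyperplane classes, so the second locus is an irreducible divisor. It contains $\{[v_j]\}\times G/P^-$, and the first locus does not. Hence $N$ has codimension $2$ at all of its points.

Next we find $k\in U_P$ such that
\begin{equation}
\label{choice}
\varphi_j(k^{-1}gv_j)=1,\qquad \pr(k^{-1}gv_i)\notin Kv_i\quad(i\neq j).
\end{equation}
Each $gv_i$ is an extremal vector of weight $w\omega_i\ne\omega_i$. Write $gv_i=n_iy_i$, where $n_i\in N_L(T)$ and $y_i$ has $L$-dominant weight. If $y_i\in Kv_i$, then $i\neq j$ and the $i$th condition holds for $k=1$. Otherwise, the closure of $U_P[y_i]=B[y_i]$ is a Schubert variety containing $[v_i]$ and $[\dot s_iv_i]$. The span of $\pr(U_Pgv_i)$ is then non-zero, and has dimension at least $2$ if $i\ne j$. Thus the conditions for $i\ne j$, together with $\varphi_j(k^{-1}gv_j)\ne0$, define a non-empty open subset of $U_P$. Conjugation by $T$ preserves this subset and multiplies $\varphi_j(k^{-1}gv_j)$ by the non-trivial character $\omega_j-w\omega_j$. This gives (\ref{choice}).

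Conjugating by $k$, we may assume that $\Delta(g)=\Delta(h)=1$ and that $B\cap L'$ is admissible for $(g_L,h_L)$. Its neutral vertices have types $I\setminus\{j\}$. The hypothesis on further neutral vertices also passes to $L'$. Indeed, let $v\in L'v_i$ define such a vertex of $L'$. Since $h\in h_LU_P$ and $U_P$ fixes $v$, we have $hv=h_Lv=v$. The stabilizer of $Kv$ in $G$ forms a simplex with $\Sigma$ and does not belong to $\Sigma$, so it contains $g$. Hence $g_Lv=\pr(gv)\in Kv$.

By the choice of $j$, a simple factor of $L'$ whose diagram does not contain $o$ contains no node of $I$, and Lemma~\ref{base} applies to it. In the factor containing $o$, if there is one, $h_L$ has non-central semisimple part, and the induction hypothesis applies. So $(g_L,h_L)$ is flat.
\end{proof}

\begin{lem}
\label{extend}
Let $G$ be simple, and assume:
\begin{enumerate}
\item[($*$)] every parabolic subgroup containing $g$ and $h$ has a Levi factor containing $h$.
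\end{enumerate}
Then every non-empty simplex $\Sigma$ whose members contain $h$ but not $g$ consists of vertices of an admissible Borel subgroup.
\end{lem}

\begin{proof}
We may assume that $B$ contains $h$ and lies in every member of $\Sigma$. Let $Q$ be the smallest parabolic subgroup containing $B$ and $g$. By ($*$), we can choose $T$ so that $h$ lies in the standard Levi factor $M$ of $Q$. The image $g_M$ of $g$ in $M$ lies in no proper standard parabolic subgroup of $M$. Let $J$ be the set of nodes of $M$, let $I\subset J$ be the set of types of $\Sigma$, and let $D$ be the complement of $I$ in the whole diagram. Put $v=w_{D\cap J}w_D$, a product of longest elements.

The Borel subgroup $B'=\dot vB\dot v^{-1}$ lies in every member of $\Sigma$. It contains $B\cap M$, and hence $h$, since $v^{-1}\alpha_i>0$ for all $i\in J$. Suppose that its vertex $Q'$ of type $k\in D$ contains $g$. Then $g_M$ lies in the standard parabolic subgroup $Q'\cap M$ of $M$, so $M\subset Q'$. This means that $\langle v\omega_k,\alpha_i^\vee\rangle=0$ for all $i\in J$, and in particular $v\omega_k=w_D\omega_k$. But
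$$w_D\omega_k=\omega_k-\sum_{l\in C}n_l\alpha_l,$$
where $C$ is the component of $D$ containing $k$ and all $n_l>0$. Some $i\in I$ is adjacent to $C$, and $\langle w_D\omega_k,\alpha_i^\vee\rangle>0$. This contradiction shows that $B'$ is admissible.
\end{proof}

\begin{prop}
\label{criterion}
Let $G$ be simple. If $h_s$ is non-central and some Borel subgroup $B'$ contains $h$ but not $g$, then $(g,h)$ is flat.
\end{prop}

\begin{proof}
First assume ($*$). Some vertex of $B'$ does not contain $g$, so admissible Borel subgroups exist by Lemma~\ref{extend}. Choose one with as many neutral vertices as possible. By Lemma~\ref{extend} again, it satisfies the hypothesis of Lemma~\ref{induct}, and we are done.

In general, by Lemma~\ref{open}, it suffices to find a limit of conjugates of $(g,h)$ which satisfies both ($*$) and the hypotheses of the proposition. Passing to a limit does not change the class of $h_s$.

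Suppose that no Borel subgroup contains both $g$ and $h$. Take a parabolic subgroup which is minimal among those containing them, and let $(g_0,h_0)$ be their projection to a Levi factor $M$. This is a limit of conjugates, $M$ is not a torus, and no proper parabolic subgroup of $M$ contains both $g_0$ and $h_0$. Hence some Borel subgroup of $M$, and so of $G$, contains $h_0$ but not $g_0$. Moreover, $\langle g_0,h_0\rangle$ is $G$-completely reducible \cite[Proposition~3.2]{Serre}: every parabolic subgroup containing it has a Levi factor containing it. This gives ($*$).

Suppose instead that $g,h\in B$. Choose $T\subset B\cap B'$ containing $h_s$, and regular cocharacters $\lambda_0$, $\lambda_1$ defining $B$, $B'$. Write $g=t\prod_{\beta>0}x_\beta(c_\beta)$. Since $g\notin B'$, there is a first point on the segment from $\lambda_0$ to $\lambda_1$ at which some $\beta$ with $c_\beta\neq0$ vanishes. A positive multiple of this point is a cocharacter $\lambda$, positive on all roots of $B\cap B'$. Conjugating by $\lambda(z)$ and letting $z\to0$, we obtain a pair $(g_0,h_s)$ with $g_0\in B\setminus T$. The Borel subgroup opposite to $B$ contains $h_s$ but not $g_0$, and ($*$) holds because $h_s$ is semisimple.
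\end{proof}

\section{Pairs in a torus}

Proposition~\ref{criterion} says nothing about pairs whose three differences lie in exactly the same Borel subgroups. Outside type $A$, these will be treated by a calculation at a Coxeter element.

\begin{prop}
\label{toral}
Let $G$ be simple and not of type $A$. Let $t_1,t_2\in T$, and let $\Psi$ be the set of roots trivial on both. Suppose that $\Psi\ne\Phi$, and that $1$, $\alpha(t_1)$, $\alpha(t_2)$ are distinct for each root $\alpha\notin\Psi$. If $G$ has type $G_2$, suppose that $\Psi$ is not the set of long roots. Then $(z_1t_1,z_2t_2)$ is flat for some $z_1,z_2\in Z(G)$.
\end{prop}

\begin{proof}
If $\Psi$ has rank less than $r$, then after conjugating by $W$ there is a simple root $\alpha_1$ whose coefficient in every root of $\Psi$ is $0$. If $\Psi$ has rank $r$, then as the root system of the centralizer of $t_1$, it is conjugate to the subsystem obtained by deleting a simple root $\alpha_1$ from the extended diagram \cite[\S2.15]{Hum}. In this case the coefficients of $\alpha_1$ in the roots of $\Psi$ are divisible by $m=[\Z\Phi:\Z\Psi]$. Here $m\ge3$, because $1,t_1,t_2$ define distinct characters of $\Z\Phi/\Z\Psi$.

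Number the nodes in order of non-decreasing distance from $\alpha_1$, and put
$$c=s_1\cdots s_r,\qquad \beta_j=\omega_j-c\omega_j=s_1\cdots s_{j-1}\alpha_j.$$
Note that $\langle\omega_j,\beta_j^\vee\rangle=1$. The coefficient of $\alpha_1$ in $\beta_j$ is the absolute value of a product of Cartan integers, one for each edge on the path from $1$ to $j$. It is $1$ or $2$, or possibly $3$ in type $G_2$. In view of the excluded case, $\beta_j\notin\Psi$ for all $j$.

The element $\dot c$ is a solution for $(t_1,t_2)$. For a weight $\mu$, let $q(\mu)=(\mu(t_1),\mu(t_2))\in\A^2$, and let $\Omega_j=q(\langle c\rangle\omega_j)$. We claim that the pair is flat if no set $\Omega_j\cup\{(1,1)\}$ is contained in a line. Suppose there is a non-trivial relation among the differentials of our equations at $\dot c$:
$$\sum_i\tr\bigl(e\,\dot c\,(a_i(t_1-1)+b_i(t_2-1))\bigm| V_i\bigr)=0\quad\text{for all }e\in\mathfrak g.$$
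Among the $j$ with $(a_j,b_j)\neq(0,0)$, choose one with $\omega_j$ maximal in the dominance order. Given $\mu\in\langle c\rangle\omega_j$, let $e$ be a root vector for $\beta=\mu-c\mu$. Since $1-c$ is injective on weights, only the $\mu$-weight spaces contribute to the traces. By maximality, only $V_j$ contributes. As $\mu$ is extremal in $V_j$ and $\langle\mu,\beta^\vee\rangle=1$, the operator $e\dot c$ is non-zero on its one-dimensional $\mu$-weight space. Therefore
$$a_j(\mu(t_1)-1)+b_j(\mu(t_2)-1)=0\quad\text{for all }\mu\in\langle c\rangle\omega_j,$$
which proves the claim.

Since $\beta_j\notin\Psi$, the points $q(\omega_j)$ and $q(c\omega_j)$ differ in each coordinate and in the ratio of their coordinates. The line $\ell_j$ through them thus has an equation $ax+by=1$ with $ab\ne0$.

Suppose that $V_j$ is self-dual. Then $-\omega_j\in\langle c\rangle\omega_j$ by \cite[Proposition~1.3]{YZ}, so $\Omega_j$ is stable under $(x,y)\mapsto(x^{-1},y^{-1})$. If $\Omega_j\cup\{(1,1)\}$ lay on $\ell_j$, it would also lie on the irreducible conic $ay+bx=xy$, and would have only two points. The point other than $(1,1)$ would be its own inverse, with coordinates different from $1$ and from each other. This is impossible. The same argument applies to $(z_1t_1,z_2t_2)$ for all central $z_1,z_2$.

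For the remaining $j$, it is enough to choose $z_1,z_2$ so that $\ell_j$ does not contain $(\omega_j(z_1)^{-1},\omega_j(z_2)^{-1})$. Such $j$ occur only in type $D_r$ with $r$ odd, where there are two, and in type $E_6$, where there are four. In each case $\omega_j$ identifies $Z(G)$ with the group of fourth, respectively third, roots of unity. In type $D_r$, each $j$ excludes at most $4$ of the $16$ choices. In type $E_6$, each $j$ excludes at most $2$ of the $9$ choices, since adding the equations $ax+by=1$ for three distinct points would give $0=3$. In both cases a choice remains.
\end{proof}

\section{Special linear groups}

In this section $G=\SL_n$, and we treat pairs whose differences have the same invariant subspaces. The idea is that this coincidence is usually destroyed by one application of Proposition~\ref{lift}.

\begin{lem}
\label{two}
If $E$ is a two-dimensional space of $2\times2$ matrices containing an invertible matrix, then $\{x\in\SL_2\mid\tr(xE)=0\}$ is a non-empty curve. A pair in $\SL_2$ without a common eigenvector is flat.
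\end{lem}

\begin{proof}
A two-dimensional space of singular matrices consists of all matrices killing a given line, or of all matrices with image in a given line. Its orthogonal complement for the trace form is again of this kind. So $\det$ does not vanish identically on $E^\perp$, which proves the first statement. For the second, take $E=\Span(g-1,h-1)$, and note that the only non-regular elements of $\SL_2$ are $\pm1$.
\end{proof}

Let $d(g)$ denote the degree of the minimal polynomial of $g$.

\begin{lem}
\label{pencil}
Let $g,h\in\SL_n$ satisfy $d(g)\ge\min(n,3)$ and $h=ag+b$ with $a,b\in K^\times$. Then $(g,h)$ has a solution.
\end{lem}

\begin{proof}
Let $X'\subset X(g,h)$ be obtained by replacing the two equations for $\chi_1$ with $\tr x=\tr xg=0$. We prove by induction that $X'$ contains a solution at which it has codimension $2(n-1)$. For $n=2$, this follows from Lemma~\ref{two}. For $n\geq3$, the proof of Proposition~\ref{lift} with $j=n-1$ applies to $X'$ without change, using the equations $F_1(1)=F_1(g)=0$.

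An element $k\in G$ determines a vector $v=ke_n$ and a functional $\varphi=ke_n^*$ with $\varphi(v)=1$. We have $\Delta(g^k)=\varphi(g^{-1}v)$, and $g_L^k$ can be identified with the operator
$$g'\colon\ker\varphi\to\ker\varphi,\qquad g'y=gy-\varphi(gy)v.$$
The same holds for $h$, and $h'=ag'+b$. Choose $v$ with $\dim K[g]v=d(g)$. The vectors $v,g^{-1}v,h^{-1}v$ are independent, as their images under $gh$ span $\Span(v,gv,g^2v)$. We can therefore choose $\varphi$ equal to $1$ on all three. Varying $\varphi$ shows that $N$ is smooth of codimension $2$ at $k$.

It remains to arrange that $d(g')\ge\min(n-1,3)$. The vector $y_1=gv-\varphi(gv)v$ generates the $g'$-cyclic subspace $K[g]v\cap\ker\varphi$, of dimension $d(g)-1$. This suffices unless $d(g)=3$ and $n\ge4$. In that case $K[g]v$ has a non-zero invariant complement. Take an eigenvector $e$ in it, with eigenvalue $\kappa$, and require also $\varphi(e)=1$. Then $(g'-\kappa)(e-v)=-y_1$, so $e-v$ generates a cyclic subspace of dimension $3$.
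\end{proof}

\begin{prop}
\label{typeA}
Suppose that the three differences of a pair $(g,h)$ in $\SL_n$ have the same invariant subspaces, and that each has at least two eigenvalues. Then $(g,h)$ has a solution.
\end{prop}

\begin{proof}
The pair $(g^{-1},h^{-1})$ satisfies the same hypotheses. If $g$ is diagonalizable, then $h$ is diagonal in the same basis, and Lemma~\ref{easy}(a) applies. So assume that it is not, in which case $d(g)\ge3$. No difference is scalar, so by Lemma~\ref{pencil} we may assume that $1,g,h$ are linearly independent, and likewise $1,g^{-1},h^{-1}$.

Then $v,gv,hv$ are independent for general $v$. Otherwise $hv=a(v)v+b(v)gv$ outside the eigenspaces of $g$, with $a$ and $b$ regular and homogeneous of degree $0$. These eigenspaces have codimension at least $2$, so $a$ and $b$ would be constant. In the same way, $v,g^{-1}v,h^{-1}v$ are independent for general $v$.

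We apply Proposition~\ref{lift} with $j=1$. Take a general $v$ and any $\varphi$ with $\varphi(v)=\varphi(gv)=\varphi(hv)=1$. As above, this gives a point where $N$ has codimension $2$. The corresponding pair in $\SL_{n-1}=\SL(\ker\varphi)$ is now
$$g'y=gy-\varphi(gy)gv,\qquad h'y=hy-\varphi(hy)hv.$$
We are done if $(g',h')$ is flat. For $y\in\ker\varphi$,
\begin{equation}
\label{eigen}
g'y=\kappa y\iff y-\kappa g^{-1}y\in Kv,
\end{equation}
and similarly for $h'$. In particular, if $y$ is a common eigenvector of $g'$ and $h'$, then $y,g^{-1}y,h^{-1}y$ are dependent.

Suppose $d(g)\geq4$. As $\kappa$ varies, the vectors $y=(1-\kappa g^{-1})^{-1}v$ span $K[g]v$. For general $(v,\kappa)$, therefore, $y\notin\Span(v,gv,hv)$, the vectors $y,g^{-1}y,h^{-1}y$ are independent, and $\kappa^{n-1}\neq1$. Choose $\varphi$ with $\varphi(y)=0$. Then $g'$ has non-central semisimple part, and $y$ is an eigenvector of $g'$ but not of $h'$. By Proposition~\ref{criterion}, $(g',h')$ is flat.

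Now suppose $d(g)=3$. We identify $R=K[g]v$ with the ring $K[\epsilon]/(\epsilon^2)\times K$, so that $v=1$, and we put $e=(0,1)$. Since $h$ has the same invariant subspaces as $g$, both act on $R$ by multiplication:
$$g=(a_1+b_1\epsilon,\ c_1),\qquad h=(a_2+b_2\epsilon,\ c_2),\qquad b_1b_2\neq0.$$
The ratios $1$, $c_1/a_1$, $c_2/a_2$ are distinct, since $\epsilon+e$ is not an eigenvector of any difference. The plane
$$R_0=R\cap\ker\varphi=\Span(g-1,h-1)$$
is stable under $g'$ and $h'$, which have determinants $a_1^2c_1$ and $a_2^2c_2$ on it. A common eigenvector $y\in R_0$ is not a unit, because $1,g^{-1},h^{-1}$ are independent in $R$. So (\ref{eigen}) forces $y-\kappa g^{-1}y=0$. The common eigenlines in $R_0$ are thus those of $K\epsilon$ and $Ke$ which lie in $R_0$. There are three cases.

\smallskip
\emph{Neither $\epsilon$ nor $e$ lies in $R_0$.} If $n=3$, apply Lemma~\ref{two}. If $n\ge4$, then $g'$ and $h'$ lie in no common Borel subgroup, so Proposition~\ref{criterion} applies unless each difference of $(g',h')$ has a single eigenvalue. Now $g'$ and $h'$ have a common eigenvector on $\ker\varphi/R_0\cong K^n/R$, where they act as $g$ and $h$. In the exceptional case we could therefore rescale them so that all three differences are unipotent. On the plane $R_0$ this forces a common eigenvector, a contradiction.

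\smallskip
\emph{$\epsilon$ lies in $R_0$.} If also $e\in R_0$, then $a_1=a_2=1$. If not, there is just one common eigenline, and the eigenvalues of $g'$ and $h'$ on $R_0$ are $a_i$ and $a_ic_i$ ($i=1,2$). Proposition~\ref{criterion} then applies unless $c_1=c_2=1$. In both remaining situations, $g$ and $h$ are unipotent on one of their two common generalized eigenspaces. On the other, of dimension $m$ say, their eigenvalues are consequently $m$th roots of unity. Apply Lemma~\ref{easy}(b), with $s$ trivial on the first space and with characteristic polynomial $X^m+(-1)^m$ on the second.

\smallskip
\emph{$e$ lies in $R_0$ and $\epsilon$ does not.} The eigenvalues on $R_0$ are $c_i$ and $a_i^2$, so Proposition~\ref{criterion} applies unless $c_i=a_i^2$ for $i=1,2$. In that case $1,a_1,a_2$ are distinct, and $e\in R_0$ gives
$$(a_1-1)b_2=(a_2-1)b_1.$$
We then repeat the argument with $(g^{-1},h^{-1})$ and the same $v$. If it ended in this exception too, we would also have $a_1(a_1-1)b_2=a_2(a_2-1)b_1$. This implies $a_1=a_2$, a contradiction.
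\end{proof}

\section{Surjectivity of the multicommutator map}

We can now assemble Propositions \ref{unipotent}, \ref{criterion}, \ref{toral}, and \ref{typeA}.

\begin{thm}
\label{main}
Let $\Gamma$ be a simple algebraic group of adjoint type over an algebraically closed field of zero or good characteristic. For all $g,h\in\Gamma$, there exist $x,y,z\in\Gamma$ such that
$$g=[x,y],\qquad h=[x,z].$$
\end{thm}

\begin{proof}
As an abstract group, $\Gamma=G/Z(G)$ with $G$ simple and simply connected. If $xg=yxy^{-1}$, then $g=[x^{-1},y]$. It therefore suffices to find lifts to $G$, again denoted $g$ and $h$, which have a solution.

If some difference has central semisimple part, we choose the lifts to make it unipotent and apply Proposition~\ref{unipotent}. Assume that no difference has central semisimple part. By Proposition~\ref{criterion} and symmetry, we may also assume that every Borel subgroup containing one difference contains all three. In type $A$, Proposition~\ref{typeA} then finishes the proof.

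In the other types, we may assume $g\in t_1U$ and $h\in t_2U$ with $t_i\in T$. The pair $(t_1,t_2)$ is a limit of conjugates of $(g,h)$. By Lemma~\ref{open}, we are done if $(z_1t_1,z_2t_2)$ is flat for some central $z_1,z_2$. Suppose that a positive root $\alpha$ is trivial on one difference of $(t_1,t_2)$ but not on all, say $\alpha(t_2)=1\neq\alpha(t_1)$. The conjugate of $B$ by $x_{-\alpha}(1)$ contains $t_2$ but not $t_1$, so $(t_1,t_2)$ is flat by Proposition~\ref{criterion}.

If there is no such root, Proposition~\ref{toral} applies, unless $G$ has type $G_2$ and $t_1,t_2$ are central in the subgroup $\SL_3$ generated by the long root groups. In this last case, Lemma~\ref{easy}(b) applies with $s=\diag(1,\zeta,\zeta^2)\in\SL_3$, where $\zeta$ is a primitive cube root of unity.
\end{proof}

Equivalently, any three elements of $\Gamma$ lie in a single translate of a conjugacy class.

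\section{Two counterexamples}
\label{examples}

We end with two elementary examples, which show that Theorem~\ref{main} extends neither to triples nor to finite fields in general.

\begin{prop}
If $K$ is algebraically closed, then $\PGL_2(K)$ does not have property $C_3$.
\end{prop}

\begin{proof}
The Borel subgroup of $\SL_2$ lies in no affine plane of the three-dimensional space of upper triangular matrices. We can therefore choose elements $a_0=1,a_1,a_2,a_3$ of it such that $\pm a_0,\ldots,\pm a_3$ are affinely independent for every choice of signs. If the $xa_i$ were conjugate in $\PGL_2(K)$, the linear form $a\mapsto\tr(xa)$ would be constant on one of these quadruples. It would then vanish on all upper triangular matrices, making $x$ nilpotent.
\end{proof}

\begin{prop}
If $3\nmid q+1$, the finite simple group $\SU_3(q)$ does not have property $C_2$.
\end{prop}

\begin{proof}
Take the Hermitian form to be antidiagonal. Let $h$ be a transvection $v\mapsto v+c(v,e_1)e_1$, and let $g=\diag(\tau,\tau^{q-1},\tau^{-q})$ with $\tau\in\F_{q^2}\setminus\F_q$. Suppose that $x$, $xg$, $xh$ are conjugate. From $\tr xh=\tr x$ we get $(xe_1,e_1)=0$, so the isotropic vector $xe_1$ is a multiple of $e_1$. Thus $x$ is upper triangular, with diagonal $(\sigma,\sigma^{q-1},\sigma^{-q})$, and $xg$ has the same form with $\sigma\tau$ in place of $\sigma$. If $\sigma^{q+1}\ne1$, comparing the eigenvalues of norm different from $1$ gives $\sigma\tau\in\{\sigma,\sigma^{-q}\}$. If $\sigma^{q+1}=1$, comparing the repeated eigenvalues gives $\sigma\tau=\sigma$. In both cases $\tau\in\F_q$, a contradiction.
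\end{proof}

\end{document}
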